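\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cOb}{{\mathcal O}b}
\newcommand{\TT}{\mathbb T}
\newcommand{\hA}{\widehat{\mathbb A}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\dArt}{dArt}
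\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Deformations and obstructions: a canonical complex]{Deformations and
obstructions: a canonical complex for geometric deformation stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman's geometric deformation stacks axiomatize the deformation problems
over Artin rings which localize on a scheme. We attach to every such stack,
on any site and over any complete Noetherian local base, a canonical
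three-term complex of sheaves whose hypercohomology gives the infinitesimal
automorphisms, the tangent space, and a single obstruction space. No local
obstruction theory is assumed: the top cohomology sheaf is the universal one.
This shrinks Osserman's successive obstruction spaces, and raises his lower
bound for the dimension of a hull to one which we show is sharp. The main step
is to prove that every such stack, even with values in $\infty$-groupoids, has
an initial extension to a sheaf of formal moduli problems. Over a field of
characteristic $0$, we also show that every geometric deformation stack on a
topological space is the Deligne groupoid of a sheaf of three-term dg Lie
algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the standard examples of deformation theory, automorphisms, first-order
deformations and obstructions are governed by three consecutive
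hypercohomology groups of one complex of sheaves. The complex is constructed
separately for each problem, usually from the cotangent complex \cite{Il}.
Osserman \cite{Os} showed that part of this picture follows from gluing axioms
alone. We show that the same axioms produce the complex itself, together with
a derived deformation problem of which it is the truncated tangent complex.

\subsection{Statements}

Fix a complete Noetherian local ring $\Lambda$ with residue field $k$. A
\textbf{gd-stack} $\cS$ on $X$ assigns a groupoid $\cS(U,A)$ to each open set
$U$ and each Artin local $\Lambda$-algebra $A$, subject to descent in $U$ and
to Rim's form of Schlessinger's conditions in $A$; see \S\ref{review} for all
definitions. It has a sheaf $\cA$ of infinitesimal automorphisms and a sheaf
$\cT$ of local first-order deformations.

The main results of \cite{Os}, Theorems 1.1.1 and 1.1.2, concern the Zariski
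topology of a scheme. They place the tangent space $T_\cS$ in an exact sequence
\begin{equation}\label{eq:tangent}
0\to H^1(X,\cA)\to T_\cS\to H^0(X,\cT)\to H^2(X,\cA).
\end{equation}
If a local obstruction sheaf $\cOb$ is supplied, they give obstructions in
$H^0(X,\cOb)$, $H^1(X,\cT)$ and $H^2(X,\cA)/H^0(X,\cT)$, each defined only
when the previous ones vanish. For $X$ proper and the three sheaves coherent,
they show that the hull $R$ satisfies $\dim R-\dim\Lambda\geq\beta$, where
$$\beta=h^0(X,\cT)+h^1(X,\cA)-h^0(X,\cOb)-h^1(X,\cT)-h^2(X,\cA).$$

Our first two theorems strengthen these results. In them $X$ may be any site,
and $D(X,k)$ is the derived category of sheaves of $k$-vector spaces on $X$.

\begin{thm}\label{main-desc}
To every gd-stack $\cS$ on $X$ there is functorially associated a complex
$\TT=\TT_\cS\in D(X,k)$, concentrated in degrees $-1,0,1$, with the following
properties.
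\begin{enumerate}
\item We have $\cH^{-1}(\TT)=\cA$ and $\cH^0(\TT)=\cT$, and
$\cOb_\cS:=\cH^1(\TT)$ is a local obstruction sheaf. For every local
obstruction sheaf $\cOb$ there is a unique linear map $\cOb_\cS\to\cOb$
preserving obstruction classes, and this map is injective.
\item For every $U$, the infinitesimal automorphism group of $\cS(U,-)$ is
$H^{-1}(U,\TT)$, its tangent space is $H^0(U,\TT)$, and $H^1(U,\TT)$ is an
obstruction space for it.
\item There is an exact sequence of the form \eqref{eq:tangent}, and
$H^1(X,\TT)$ has a filtration with graded pieces
\begin{align*}
V_1&=\ker\Big(\ker\big(H^0(X,\cOb_\cS)\xrightarrow{d_2}H^2(X,\cT)\big)
 \xrightarrow{d_3}H^3(X,\cA)/d_2H^1(X,\cT)\Big),\\
V_2&=\ker\big(H^1(X,\cT)\xrightarrow{d_2}H^3(X,\cA)\big),\\
V_3&=\coker\big(H^0(X,\cT)\xrightarrow{d_2}H^2(X,\cA)\big),
\end{align*}
where $d_2,d_3$ are the differentials of the hypercohomology spectral sequence.
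\end{enumerate}
\end{thm}

Taking the leading term of an obstruction class gives successive obstructions
in $V_1,V_2,V_3$. Thus the hypothesis that $\cOb$ exists is removed, the first
two obstruction spaces are cut down, and the three steps are merged into one.

\begin{thm}\label{main-rep}
Let $\cS$ be a gd-stack on $X$, and put $d=h^0(X,\TT)$ and $r=h^1(X,\TT)$.
The functor of isomorphism classes of $\cS(X,-)$ has a hull $R$ if and only if
$d<\infty$. In that case $R\cong\Lambda[[x_1,\dots,x_d]]/J$, where $J$ is
generated by at most $r$ elements. Hence
$$d-r\leq\dim R-\dim\Lambda\leq d.$$
If the lower bound is attained and $\Lambda$ is regular, then $R$ is a
complete intersection. If $r=0$, then $R$ is formally smooth over $\Lambda$.
\end{thm}

When the five terms of $\beta$ are finite, Theorem \ref{main-desc} (iii) gives
$$d-r=\beta+\dim\big(H^0(X,\cOb)/V_1\big)
+\rank\big(H^1(X,\cT)\to H^3(X,\cA)\big).$$
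The gain can be arbitrarily large, even for coherent sheaves on $\mathbb P^3$
(Example \ref{ex:p3}). The next theorem shows that there is no further general
gain, whatever the site and the complex.

\begin{thm}\label{main-sharp}
Let $K\in D(X,k)$ be concentrated in degrees $-1,0,1$, with $d=h^0(X,K)$ and
$r=h^1(X,K)$ finite. Over $\Lambda=k[[t_1,\dots,t_r]]$ there are a gd-stack
$\cS$ and a map $\TT_\cS\to K$ such that:
\begin{enumerate}
\item the map is bijective on $\cH^{-1}$ and $\cH^0$, injective on $\cH^1$,
and bijective on $H^i(X,-)$ for $i\leq1$;
\item every element of $H^1(X,K)$ is the obstruction class of some lifting
problem, and the hull satisfies $\dim R-\dim\Lambda=d-r$.
\end{enumerate}
In particular, $\TT_\cS\cong K$ if $\cH^1(K)=0$.
\end{thm}

Here $\Lambda$ depends on $K$. We do not assert that $H^1(X,\TT)$ is spanned by
obstruction classes for each individual $\cS$; this already fails for line
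bundles on a complex abelian surface.

The complex $\TT$ comes from derived deformation theory. An
\textbf{enhancement} of $\cS$ is a sheaf $Y$ of formal moduli problems on $X$,
together with an identification of $\cS$ with the restriction of $Y$ to
ordinary Artin rings. It has a tangent complex $T_Y\in D(X,k)$. A
\textbf{higher gd-stack} is defined like a gd-stack, but takes values in
arbitrary $\infty$-groupoids.

\begin{thm}\label{main-der}
A sheaf $\cS$ of functors from Artin rings to $\infty$-groupoids has an
enhancement if and only if it is a higher gd-stack. In that case:
\begin{enumerate}
\item there is an initial enhancement $\cS^\der$, and we define
$\TT_\cS=\tau^{\leq1}T_{\cS^\der}$;
\item for every enhancement $Y$, the map $\TT_\cS\to T_Y$ is bijective on
$\cH^i$ for $i\leq0$ and injective on $\cH^1$, and for every $U$ the sequence
$$0\to H^1(U,\TT_\cS)\to H^1(U,T_Y)\to H^0\big(U,\cH^1(T_Y)/\cOb_\cS\big)$$
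is exact;
\item $H^{-i}(U,\TT_\cS)=\pi_i\cS(U,k[\epsilon])$ for $i\geq0$, and the
assertions about obstructions in Theorem \ref{main-desc} (i) and (ii) remain
true, as does Theorem \ref{main-rep}.
\end{enumerate}
\end{thm}

In characteristic $0$ we obtain a strict description, which is a precise form
of Deligne's principle \cite{GM} that deformation problems are governed by dg
Lie algebras. Write $\Del$ for the Deligne groupoid, that is, the action
groupoid of the gauge group on the set of Maurer--Cartan elements.

\begin{thm}\label{main-lie}
Let $\Lambda=k$ have characteristic $0$, and let $X$ be a topological space.
Up to equivalence, the gd-stacks on $X$ are exactly the functors
$$(U,A)\mapsto\Del\big(L(U)\otimes\fm_A\big),$$
where $L=L^0\oplus L^1\oplus L^2$ is a sheaf of dg Lie algebras with $L^0$
flasque.
\end{thm}

The closest earlier work is \cite{Os}. Osserman shows there that first-order
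deformations form a Picard stack. He also anticipates the two-term complex in
the locally unobstructed case (Corollary \ref{cor:two-term}), deferring it to a
sequel. When $X$ is a point, $\cOb_\cS$ is the universal obstruction space of
Fantechi and Manetti \cite{FM}, and Proposition \ref{prop:universal} adapts
their construction. Obstruction theories for homogeneous stacks, including
minimal and multi-step ones, are studied by Wise \cite{Wi}, Hall \cite{Ha}, and
Hall and Rydh \cite{HR}. In those papers localization takes place on the
parameter scheme, rather than on $X$.

Hinich \cite{Hi} passes from local to global in characteristic $0$ once a sheaf
of dg Lie algebras is given; see \cite{ILM} for a recent extension. Theorem
\ref{main-lie} shows that such a sheaf always exists. The classification
theorems of Lurie \cite{DAGX}, Pridham \cite{Pr}, and Brantner and Mathew
\cite{BM} start from a functor already defined on derived rings, and Theorem
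\ref{main-der} supplies this functor. It is standard that a formal moduli
problem restricts to a classical problem with an obstruction theory
\cite[\S3]{BT}; our contribution is the converse.

The proof is modeled on the derived extension of an algebraic stack
\cite[\S2.2.4]{TV}. It also draws on smooth presentations of deformation
categories \cite{Ri,St} and of formal moduli problems \cite[\S1.5]{DAGX}. Since
the tangent spaces of $\cS(U,-)$ are usually infinite-dimensional, we work
without finiteness hypotheses throughout.

\subsection*{A word on the use of $\infty$-categories}

We write $\Spc$ for the $\infty$-category of spaces, or $\infty$-groupoids,
and regard sets and groupoids as spaces \cite{HTT}. All limits and colimits of
spaces are homotopy limits and colimits. A site is small and has a final
object, denoted by the same letter $X$. A sheaf of spaces always means a
hypersheaf, so a groupoid-valued sheaf is an ordinary stack. Sheafification
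preserves finite limits and does not change the sheaf associated to $\pi_0$.
The colimits over a large category in \S\ref{sec:charts} and
\S\ref{sec:derived} are formed in a larger universe.

\subsection{Review of gd-stacks and formal moduli problems}\label{review}

Let $\Art$ be the category of Artin local $\Lambda$-algebras with residue field
$k$, and put $h_A=\Hom(A,-)$. A surjection $A'\to A$ with kernel $I$ is
\textbf{small} if $\fm_{A'}I=0$, and \textbf{tiny} if moreover $\dim_kI=1$.
Every surjection is a composite of tiny ones. We write $\Ex(A,I)$ for the vector
space of isomorphism classes of small extensions of $A$ by $I$.

\begin{defn}
A functor $F:\Art\to\Spc$ is \textbf{homogeneous} if $F(k)$ is contractible and
$$F(A'\times_AA'')\to F(A')\times_{F(A)}F(A'')$$
is an equivalence whenever $A''\to A$ is surjective. A map $F\to G$ is
\textbf{smooth} if $F(A')\to F(A)\times_{G(A)}G(A')$ is surjective on $\pi_0$
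for every tiny extension $A'\to A$, and hence for every surjection.
\end{defn}

Homogeneous functors are closed under limits and filtered colimits. Smooth maps
are closed under composition and base change. The groupoid-valued homogeneous
functors are the deformation stacks of \cite{Os}, or equivalently the
homogeneous groupoids of \cite{Ri}.

\begin{defn}
A \textbf{higher gd-stack} is a functor $\cS:X^{\mathrm{op}}\times\Art\to\Spc$
such that each $\cS(-,A)$ is a sheaf and each $\cS_U:=\cS(U,-)$ is homogeneous.
It is a \textbf{gd-stack} if its values are groupoids. We put
$T_\cS=\pi_0\cS(X,k[\epsilon])$, and let $\cT$ and $\cA$ be the sheaves
associated to $U\mapsto\pi_i\cS(U,k[\epsilon])$ for $i=0$ and $i=1$
respectively. The base point is the trivial deformation.
\end{defn}

\begin{defn}
An \textbf{obstruction space} for a homogeneous functor $F$ is a vector space
$V$ together with classes $\ob(\eta,e)\in V\otimes I$, for $\eta\in\pi_0F(A)$
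and $e\in\Ex(A,I)$. These are required to be compatible with morphisms of small
extensions, and to vanish exactly when $\eta$ lifts along $e$.

A \textbf{local obstruction sheaf} for $\cS$ is a sheaf of vector spaces $\cOb$
together with classes $\ob(\eta,e)\in\cOb(U)\otimes I$, for
$\eta\in\pi_0\cS(U,A)$. These are required to be compatible with restriction and
with morphisms of small extensions, and to vanish exactly when $\eta$ lifts
along $e$ on each member of some cover of $U$.
\end{defn}

Let $\dArt$ be the $\infty$-category of animated (that is, simplicial
commutative) $\Lambda$-algebras $B$ with $\pi_0B\in\Art$ and
$\bigoplus_i\pi_iB$ of finite length. The inclusion $j:\Art\to\dArt$ is fully
faithful. For a connective perfect complex $V$ over $k$, let $k\oplus V$ be the
trivial square-zero extension, and put $D_n=k\oplus k[n]$.

\begin{defn}
A \textbf{formal moduli problem} is a functor $Y:\dArt\to\Spc$ such that $Y(k)$
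is contractible and
$$Y(B\times_{D_n}k)\to Y(B)\to Y(D_n)$$
is a fiber sequence for every map $B\to D_n$ with $n\geq1$.
\end{defn}

This is equivalent to the usual definition; see
\cite[Proposition 1.1.15]{DAGX} and \cite[\S3]{BT}. Formal moduli problems are
closed under limits and filtered colimits. We use three standard facts.

\begin{itemize}
\item[(F1)] For $A\in\Art$ and a finite-dimensional vector space $I$, we have
$$\pi_0\Map(A,k\oplus I[n])=\Ext^n_A(L_{A/\Lambda},I).$$
For $n=1$, forming $A\times_{k\oplus I[1]}k$ identifies this group with
$\Ex(A,I)$, naturally in $A$ and $I$. See \cite[III.1.2]{Il} and
\cite[\S25.3]{SAG}.
\item[(F2)] There is a limit-preserving functor $Y\mapsto T_Y$ from formal moduli
problems to $D(k)$, with natural equivalences
$Y(k\oplus V)\simeq\Omega^\infty(T_Y\otimes_kV)$. Here
$\pi_i\Omega^\infty K=H^{-i}(K)$. See \cite[\S1.2]{DAGX} and \cite[\S3]{BT}.
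\item[(F3)] The functor $K\mapsto(U\mapsto R\Gamma(U,K))$ identifies $D(X,k)$ with
the $\infty$-category of $D(k)$-valued hypersheaves on $X$. See
\cite[\S2.1.2]{SAG}.
\end{itemize}

By (F2) and (F3), a sheaf $Y$ of formal moduli problems has a tangent complex
$T_Y\in D(X,k)$, with $R\Gamma(U,T_Y)=T_{Y(U,-)}$.

\section{Deformation stacks}

In this section there is no site. We show that the left Kan extension of a
homogeneous functor along $j$ is a formal moduli problem. This is clear for
filtered colimits of representable functors. We reach the general case by
writing a homogeneous functor as the colimit of its smooth charts.

\subsection{Formal schemes}

\begin{defn}
A \textbf{formal scheme} is a set-valued homogeneous functor $P$. Its tangent
space is $t_P=P(k[\epsilon])$. For a set $\Sigma$, let $\hA^\Sigma$ be the formal
scheme $A\mapsto\fm_A^{\oplus\Sigma}$. A \textbf{chart} of a homogeneous functor
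$F$ is a smooth map $P\to F$ from a formal scheme.
\end{defn}

For a tiny extension $A'\to A$ we have $A'\times_AA'\cong A'\times_kk[\epsilon]$.
As in \cite{Sc}, the non-empty fibers of $P(A')\to P(A)$ are therefore torsors
under $t_P$, naturally in $P$. By induction on length, a map of formal schemes
which is injective on tangent spaces is injective. The next three lemmas are
familiar, at least when tangent spaces are finite-dimensional.

\begin{lem}\label{lem:union}
A formal scheme $P$ is the directed union of its representable subfunctors.
\end{lem}

\begin{proof}
Given $\xi\in P(A)$, choose a subalgebra $B\subseteq A$ of minimal length such
that $\xi$ comes from some $\eta\in P(B)$. A non-zero tangent vector
$v:B\to k[\epsilon]$ is surjective. If $v_*\eta=0$, homogeneity shows that $\eta$
comes from the proper subalgebra $B\times_{k[\epsilon]}k$, a contradiction. Thus
$\eta:h_B\to P$ is injective on tangent spaces, hence injective, and its image
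contains $\xi$. The union is directed because any elements of $P(A_1)$ and
$P(A_2)$ come from a single element of $P(A_1\times_kA_2)$.
\end{proof}

\begin{lem}\label{lem:smooth}
If $f:P'\to P$ is a smooth map of formal schemes, then
$P'\cong P\times\hA^\Sigma$ over $P$ for some set $\Sigma$.
\end{lem}

\begin{proof}
The map $t_{P'}\to t_P$ is surjective. Let $\Sigma$ be a basis of its kernel, and
choose a linear retraction $t_{P'}\to k^{\oplus\Sigma}$. We first show that the
retraction is the tangent map of some $g:P'\to\hA^\Sigma$.

Write $P'=\bigcup_ih_{A_i}$. Let $E$ be the injective hull of the $\Lambda$-module
$k$, and put $M=\colim_i\Hom_\Lambda(\fm_{A_i},E)$. Matlis duality gives
$$\Hom(P',\hA^\Sigma)=\lim_i\fm_{A_i}^{\oplus\Sigma}
=\Hom_\Lambda(M,E^{\oplus\Sigma}).$$
Restricting a tangent vector $A_i\to k[\epsilon]$ to a map
$\fm_{A_i}\to k\subseteq E$ embeds $t_{P'}$ in $M$. Under the displayed
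identification, passing to tangent maps is restriction to $t_{P'}$. Since
$\Lambda$ is Noetherian, $E^{\oplus\Sigma}$ is injective, so $g$ exists.

The map $(f,g):P'\to P\times\hA^\Sigma$ is bijective on tangent spaces, hence
injective. We prove surjectivity by induction on length. Let $A'\to A$ be tiny,
let $z'$ be an $A'$-point of the target, and write its image over $A$ as
$(f,g)(y)$. Since $f$ is smooth, $y$ lifts to some $y'\in P'(A')$. Then
$(f,g)(y')$ and $z'$ differ by a tangent vector, and translating $y'$ by the
corresponding element of $t_{P'}$ gives a preimage of $z'$.
\end{proof}

\begin{lem}\label{lem:charts}
Every homogeneous functor $F$ has a chart. If $G\to F$ is a smooth map of
homogeneous functors, then every map from a formal scheme to $F$ lifts to $G$.
\end{lem}

\begin{proof}
We use the small object argument. Suppose we have a map $Q\to F$ from a formal
scheme, and a lifting problem, meaning a tiny extension $A'\to A$ and a point of
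$Q(A)\times_{F(A)}F(A')$. Write $Q=\bigcup_ih_{B_i}$, where each $h_{B_i}$ contains
the given element of $Q(A)$. We obtain compatible maps $B_i\to A$, and a formal
scheme $Q'=\colim_ih_{B_i\times_AA'}$. By homogeneity,
$$\Map(Q',F)\simeq\Map(Q,F)\times_{F(A)}F(A').$$
Hence $Q\to F$ extends to $Q'$ in such a way that the tautological element of
$Q'(A')$ solves the lifting problem.

The lifting problems for $Q$ form a set up to equivalence. Treating them one at a
time, and taking colimits at limit ordinals, gives $Q\to Q^+\to F$ such that all
of them are solved in the formal scheme $Q^+$. The colimit of
$h_k\to h_k^+\to h_k^{++}\to\cdots$ is then a chart of $F$.

Given a map $P\to F$ from a formal scheme, choose a chart $P'\to P\times_FG$. The
map $P'\to P$ is smooth, so it has a section by Lemma \ref{lem:smooth}. This gives
the lift to $G$.
\end{proof}

\subsection{The category of charts}\label{sec:charts}

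For a homogeneous functor $F$, let $\cI_F$ be the full subcategory of functors
over $F$ spanned by the charts. Its morphisms need not be smooth. Recall that an
$\infty$-category is \textbf{sifted} if it is non-empty and its diagonal is
cofinal. Sifted colimits of spaces commute with finite products
\cite[\S5.5.8]{HTT}.

\begin{prop}\label{prop:sifted}
The $\infty$-category $\cI_F$ is sifted, and $\colim_{P\in\cI_F}P\to F$ is an
equivalence.
\end{prop}

\begin{proof}
Let $Z$ be a finite objectwise disjoint union of formal schemes, with a map to
$F$. Let $\cJ$ be the $\infty$-category of factorizations $Z\to P\to F$ through a
chart. We claim that $\cJ$ is weakly contractible.

The claim implies the proposition. For $Z$ a disjoint union of two charts, it is
the criterion \cite[Theorem 4.1.3.1]{HTT} for the diagonal of $\cI_F$ to be
cofinal. For $Z=h_A$, mapping to $F$ by $\xi\in F(A)$, the classifying space of
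$\cJ$ is $\colim_P\Map_{/F}(h_A,P)$. This is the fiber of $\colim_PP(A)\to F(A)$
over $\xi$.

To prove the claim, let $\cB$ be the $\infty$-category of all factorizations
$Z\to G\to F$ with $G$ homogeneous. It has final object $F$, and it has fiber
products, computed objectwise. By Lemma \ref{lem:charts}, every object of $\cB$
receives a smooth map in $\cB$ from a formal scheme. In particular, $\cJ$ is
non-empty. By Lemma \ref{lem:poset}, it suffices to show that every diagram
$P:\Pi\to\cJ$ indexed by a finite poset is null-homotopic.

Adjoin a largest element $\infty$ to $\Pi$, and extend $P$ to a diagram in $\cB$
by $P_\infty=F$. We construct a map of diagrams $\widetilde P\to P$ on
$\Pi\cup\{\infty\}$ by descending induction. Suppose it is defined on an upward
closed subset, and let $a$ be maximal in the complement. To extend it to $a$ is to
give an object $\widetilde P_a$ with a map to
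$$M_a=P_a\times_{\lim_{b>a}P_b}\lim_{b>a}\widetilde P_b,$$
where limits are taken in $\cB$. We choose $\widetilde P_a\to M_a$ to be a smooth
map from a formal scheme.

For every upward closed subset $W$, the map $\lim_W\widetilde P\to\lim_WP$ is
smooth. This is clear if $W$ is empty. Otherwise let $a\in W$ be minimal and put
$W'=W\smallsetminus\{a\}$. The map factors as
$$\widetilde P_a\times_{\lim_{>a}\widetilde P}\lim_{W'}\widetilde P
\;\longrightarrow\;P_a\times_{\lim_{>a}P}\lim_{W'}\widetilde P
\;\longrightarrow\;P_a\times_{\lim_{>a}P}\lim_{W'}P.$$
The first arrow is a base change of $\widetilde P_a\to M_a$. The second is a base
change of $\lim_{W'}\widetilde P\to\lim_{W'}P$, which is smooth by induction.

It follows that each $M_a\to P_a$ is smooth, and hence so is each composite
$\widetilde P_a\to M_a\to P_a\to F$. Thus $\widetilde P$ takes values in $\cJ$,
including at $\infty$. The natural transformations from $\widetilde P|_\Pi$ to $P$
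and to the constant diagram $\widetilde P_\infty$ give the required null-homotopy.
\end{proof}

\subsection{Derived extension}\label{sec:derived}

Let $j_!$ denote left Kan extension along $j:\Art\to\dArt$, so that
\begin{equation}\label{eq:kan}
(j_!F)(B)=\colim_{h_A\to F}\Map(A,B).
\end{equation}
The functor $j_!$ is left adjoint to restriction, and so preserves colimits. Since
$j$ is fully faithful, $j_!F$ restricts to $F$ on $\Art$.

If $P=\bigcup_ih_{A_i}$ is a formal scheme, then $j_!P=\colim_i\Map(A_i,-)$ is a
filtered colimit of formal moduli problems, hence a formal moduli problem. Put
$$\AQ^n(P)=\pi_0(j_!P)(D_n)=\colim_i\Ext^n_{A_i}(L_{A_i/\Lambda},k).$$

\begin{lem}\label{lem:aq}
For $n\geq1$, the functor $\AQ^n$ takes smooth maps of formal schemes to
bijections. It also takes every morphism of $\cI_F$ to a bijection.
\end{lem}

\begin{proof}
By Lemma \ref{lem:smooth}, the first assertion concerns a projection
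$P\times\hA^\Sigma\to P$. As $\AQ^n$ commutes with filtered colimits, we may assume
that $\Sigma$ is finite, then by induction that it has one element, and finally
that $P=h_A$. Now $h_A\times\hA^1=\colim_mh_{A_m}$, where $A_m=A[x]/(x^m)$.

The map $A\to A_m$ has a retraction, so the transitivity triangle for cotangent
complexes gives short exact sequences
$$0\to\Ext^n_{A_m}(L_{A_m/A},k)\to\AQ^n(h_{A_m})\to\AQ^n(h_A)\to0.$$
Take $m\geq2$. Since $x^m$ is a non-zero-divisor in $A[x]$, the left term vanishes
for $n\geq2$ and equals $\Hom_{A[x]}((x^m),k)$ for $n=1$. The transition map
restricts a homomorphism to $(x^{m+1})=x\cdot(x^m)$, so it is zero. The left term
therefore vanishes in the colimit.

Now let $u:P\to P'$ be a morphism of $\cI_F$. Choose a chart $P''\to P\times_FP'$,
and use Lemma \ref{lem:charts} to lift the graph of $u$ to $s:P\to P''$. The
projections $p:P''\to P$ and $p':P''\to P'$ are smooth, and we have $ps=\mathrm{id}$
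and $p's=u$. By the first assertion, $\AQ^n(s)$ and then $\AQ^n(u)$ are bijective.
\end{proof}

\begin{thm}\label{thm:kan}
If $F$ is homogeneous, then $j_!F$ is a formal moduli problem.
\end{thm}

\begin{proof}
The space $(j_!F)(k)=F(k)$ is contractible. Fix a map $B\to D_n$ with $n\geq1$, and
put $B'=B\times_{D_n}k$. For every chart $P$, evaluating $j_!P$ on $B'\to B\to D_n$
gives a fiber sequence, which we write as
$$W_P\to E_P\to Z_P.$$
By Proposition \ref{prop:sifted}, $j_!F=\colim_{P\in\cI_F}j_!P$. So we must show that
the colimit of these sequences is a fiber sequence.

Write $Z_P=Z_P^0\amalg Z_P^1$, where $Z_P^0$ is the component of the base point, and
let $E_P=E_P^0\amalg E_P^1$ be the induced decomposition. By Lemma \ref{lem:aq},
every transition map $Z_P\to Z_{P'}$ is bijective on $\pi_0$. Both decompositions are
therefore functorial in $P$, and they pass to the colimit. The fiber of
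$\colim E_P\to\colim Z_P$ over the base point is thus the fiber of
$\colim E_P^0\to\colim Z_P^0$. As $\cI_F$ is sifted and each $Z_P^0$ is connected,
Lemma \ref{lem:fiber} identifies this fiber with $\colim W_P$.
\end{proof}

\section{Geometric deformation stacks}

Charts involve choices, but $j_!$ does not. We can therefore apply Theorem
\ref{thm:kan} over all objects of $X$ at once, and then sheafify.

\subsection{Definitions and basic properties}

We begin with the standard direction, from derived to classical problems.

\begin{prop}\label{prop:restrict}
Let $Y$ be a sheaf of formal moduli problems, and let $\cS$ be its restriction to
$\Art$. Then $\cS$ is a higher gd-stack, and the following hold naturally in $Y$.
\begin{enumerate}
\item $H^{-i}(U,T_Y)=\pi_i\cS(U,k[\epsilon])$ for $i\geq0$.
\item $H^1(U,T_Y)$ is an obstruction space for $\cS_U$.
\item $\cH^1(T_Y)$ is a local obstruction sheaf for $\cS$.
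\end{enumerate}
\end{prop}

\begin{proof}
If $A''\to A$ is tiny, then $A''=A\times_{D_1}k$ by (F1), and so
$A'\times_AA''=A'\times_{D_1}k$. Comparing the two fiber sequences over $Y(U,D_1)$
gives the homogeneity condition for $A''\to A$. The condition for a general
surjection follows by composition. Part (i) is (F2) for $V=k$. The identification is
linear, because the vector space structures on both sides are determined by
functoriality in $V$.

Let $e\in\Ex(A,I)$ be the class of $A'\to A$, and represent it by a map
$A\to k\oplus I[1]$. The map $k\to k\oplus I[1]$ is a composite of base changes of
$k\to D_1$, so we have a fiber sequence
\begin{equation}\label{eq:ob}
\cS(U,A')\to\cS(U,A)\to Y(U,k\oplus I[1]).
\end{equation}
By (F2), $\pi_0$ of the last space is $H^1(U,T_Y)\otimes I$. Define $\ob(\eta,e)$ to be
the image of $\eta$ there. It vanishes exactly when $\eta$ lifts. It is compatible
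with restriction and with maps of $Y$, and it is compatible with morphisms of small
extensions by the naturality in (F1). This proves (ii).

Finally, $\cH^1(T_Y)$ is the sheaf associated to $U\mapsto H^1(U,T_Y)$. The image of
$\ob(\eta,e)$ in $\cH^1(T_Y)(U)\otimes I$ thus vanishes exactly when $\ob(\eta,e)$
vanishes on a cover. This proves (iii).
\end{proof}

\begin{defn}
Let $\cS$ be a higher gd-stack. For $B\in\dArt$, let $\cS^\der(-,B)$ be the
sheafification of $U\mapsto(j_!\cS_U)(B)$.
\end{defn}

\begin{prop}\label{prop:initial}
The functor $\cS^\der$ is an enhancement of $\cS$. For every sheaf $Y$ of formal
moduli problems, restriction gives an equivalence
$$\Map(\cS^\der,Y)\simeq\Map(\cS,Y|_{\Art}).$$
In particular, $\cS^\der$ is the initial enhancement.
\end{prop}

\begin{proof}
By Theorem \ref{thm:kan}, $U\mapsto j_!\cS_U$ is a presheaf of formal moduli problems.
The conditions defining a formal moduli problem involve only finite limits, so they
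survive sheafification. For $A\in\Art$ we have $(j_!\cS_U)(A)=\cS(U,A)$, which is
already a sheaf in $U$. Hence $\cS^\der$ restricts to $\cS$. The displayed equivalence
combines the universal properties of sheafification and of $j_!$.
\end{proof}

We now set $\TT_\cS=\tau^{\leq1}T_{\cS^\der}$ and $\cOb_\cS=\cH^1(\TT_\cS)$. For
$i\leq1$, the truncation $\tau^{\leq1}$ changes neither $\cH^i$ nor $H^i(U,-)$. By
Proposition \ref{prop:restrict}, $\cOb_\cS$ is a local obstruction sheaf.

\begin{prop}\label{prop:universal}
Let $\cOb$ be a local obstruction sheaf for $\cS$, with classes $\ob'$. There is a
unique linear map $\cOb_\cS\to\cOb$ carrying $\ob$ to $\ob'$, and it is injective.
\end{prop}

\begin{proof}
The sheaf $\cOb_\cS$ is associated to $U\mapsto\pi_0\cS^\der(U,D_1)$, and hence also to
the presheaf of vector spaces
$$O(U)=\pi_0(j_!\cS_U)(D_1).$$
The construction \eqref{eq:ob}, applied to $j_!\cS_U$, gives obstruction classes in
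$O(U)$ which induce those in $\cOb_\cS(U)$. By \eqref{eq:kan} and (F1), $O(U)$ is the
colimit of the sets $\Ex(A,k)$ over all pairs $(A,\eta)$ with $\eta\in\cS(U,A)$, and
the element represented by $(A,\eta,e)$ is $\ob(\eta,e)$. In particular, every element
of $O(U)$ is an obstruction class, which proves uniqueness.

Since $\ob'$ is compatible with pullback of extensions, the rule
$\ob(\eta,e)\mapsto\ob'(\eta,e)$ is well defined on the colimit. It gives a map of
presheaves of sets $\phi:O\to\cOb$.

To see that $\phi$ is linear, note that any two elements of $O(U)$ can be written as
$\ob(\eta,e_1)$ and $\ob(\eta,e_2)$ with the same $(A,\eta)$, by passing to a fiber
product over $k$. The extension $\lambda_1e_1+\lambda_2e_2$ is the pushout of
$(e_1,e_2)\in\Ex(A,k^2)$ along $(\lambda_1,\lambda_2):k^2\to k$. Compatibility with
pushouts therefore shows that $\ob(\eta,-)$ and $\ob'(\eta,-)$ are both linear, and so
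$\phi$ is linear. Pushing out along the linear forms $I\to k$ shows that $\phi$ also
preserves the classes of extensions with any kernel $I$.

If $\phi(\ob(\eta,e))=0$, then $\eta$ lifts along $e$ on a cover, so $\ob(\eta,e)$
vanishes on that cover. Hence the sheafification of $\phi$ is injective.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main-desc}]
Apply Proposition \ref{prop:restrict} to $\cS^\der$. As $\cS$ takes values in groupoids,
we get $\cH^i(\TT)=0$ for $i<-1$, together with $\cH^{-1}(\TT)=\cA$ and
$\cH^0(\TT)=\cT$. We also get part (ii). Proposition \ref{prop:universal} completes
part (i).

For (iii), consider the spectral sequence
$$E_2^{p,q}=H^p(X,\cH^q(\TT))\Longrightarrow H^{p+q}(X,\TT),$$
whose only non-zero rows are $q=-1,0,1$. Its exact sequence of low degree terms is
\eqref{eq:tangent}. In total degree $1$ we have $E_\infty^{0,1}=V_1$,
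$E_\infty^{1,0}=V_2$ and $E_\infty^{2,-1}=V_3$.
\end{proof}

The next proof is the usual count of relations, going back to Mori; compare
\cite[\S3.2]{Os}. We include it because we need the injection \eqref{eq:relations}.

\begin{proof}[Proof of Theorem \ref{main-rep}]
Homogeneity implies that $F=\pi_0\cS_X$ satisfies Schlessinger's conditions (H1) and
(H2), and its tangent space is $H^0(X,\TT)$. By \cite[Theorem 2.11]{Sc}, $F$ has a hull
exactly when $d<\infty$. The hull is $R=R_0/J$, where $R_0=\Lambda[[x_1,\dots,x_d]]$ has
maximal ideal $\fm$, and $J\subseteq\fm_\Lambda R_0+\fm^2$.

By the Artin--Rees lemma, $J\cap\fm^n\subseteq\fm J$ for some $n\geq2$. Then
$R_0/(\fm J+\fm^n)$ is a small extension of $A=R_0/(J+\fm^n)$ by $J/\fm J$. For a linear
form $\lambda$ on $J/\fm J$, let $A_\lambda\to A$ be the pushout along $\lambda$, and let
$e_\lambda\in\Ex(A,k)$ be its class. Let $\xi\in F(A)$ be induced by the hull. We claim
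that the linear map
\begin{equation}\label{eq:relations}
(J/\fm J)^*\to H^1(X,\TT),\qquad\lambda\mapsto\ob(\xi,e_\lambda),
\end{equation}
is injective.

Suppose $\ob(\xi,e_\lambda)=0$. Then $\xi$ lifts to $A_\lambda$, so by smoothness of
$h_R\to F$ the map $R\to A$ lifts to $A_\lambda$. We now have two homomorphisms
$R_0\to A_\lambda$ over $A$. The natural one restricts to $\lambda$ on $J$, and the new
one kills $J$. Their difference is a $\Lambda$-derivation $R_0\to k$. It kills
$\fm_\Lambda R_0+\fm^2$, and hence $J$. Thus $\lambda=0$, as claimed.

By Nakayama's lemma, $J$ is generated by at most $r$ elements. The dimension bounds
follow from Krull's theorem. If $\Lambda$ is regular and the lower bound is attained,
then $J$ has height $r$ in the regular ring $R_0$, so $R$ is a complete intersection. If
$r=0$, then $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-der}]
The first assertion and part (i) follow from Propositions \ref{prop:restrict} and
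\ref{prop:initial}. Part (iii) follows from Propositions \ref{prop:restrict} and
\ref{prop:universal} and from the preceding proof, none of which requires $\cS$ to take
values in groupoids.

For (ii), the map $\cS^\der\to Y$ restricts to the identity of $\cS$. By Proposition
\ref{prop:restrict}, the induced map of tangent complexes is bijective on $\cH^i$ for
$i\leq0$, and preserves obstruction classes. By Proposition \ref{prop:universal}, it is
injective on $\cH^1$. We obtain a distinguished triangle
$$\TT_\cS\to\tau^{\leq1}T_Y\to\big(\cH^1(T_Y)/\cOb_\cS\big)[-1],$$
whose long exact sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sharp}]
For $B\in\dArt$, let $\fm_B$ be the fiber of $B\to k$. Since $\Lambda$ is a $k$-algebra,
$\fm_B$ is a perfect complex over $k$, and there is a natural map $\fm_\Lambda\to\fm_B$.
Put
$$N(U,B)=\Omega^\infty\big(R\Gamma(U,K)[1]\otimes_k\fm_B\big).$$
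This is a sheaf in $U$ because $\fm_B$ is perfect. It is a formal moduli problem in $B$
because $B\mapsto\fm_B$ preserves the fiber products $B\times_{D_n}k$. Its tangent
complex is $K[1]$.

Choose a basis $c_1,\dots,c_r$ of $H^1(X,K)$. A representative of
$\sum_ic_i\otimes t_i\in H^1(X,K)\otimes\fm_\Lambda$ defines a map $\kappa:*\to N$ from the
final functor. Let $Y=*\times_N*$ be the fiber product of $\kappa$ and the zero section.
By (F2), $Y$ is a sheaf of formal moduli problems with $T_Y\cong K$. Let $\cS$ be its
restriction to $\Art$. Then $\cS(U,A)$ is the space of paths from $\kappa$ to $0$ in
$N(U,A)$. We have
$$\pi_iN(U,A)=H^{1-i}(U,K)\otimes\fm_A,$$
which vanishes for $i\geq3$. So $\cS(U,A)$ is a groupoid, and $\cS$ is a gd-stack.

The groupoid $\cS(X,A)$ is non-empty exactly when $\sum_ic_i\otimes t_i$ vanishes in
$H^1(X,K)\otimes\fm_A$, that is, when every $t_i$ maps to $0$ in $A$. On such algebras the
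map $\fm_\Lambda\to\fm_A$ is zero, so $\kappa$ is the zero section and
$\pi_0\cS(X,A)=H^0(X,K)\otimes\fm_A$, naturally in $A$. Hence $\pi_0\cS_X$ is
prorepresented by
$$R=\Lambda[[x_1,\dots,x_d]]/(t_1,\dots,t_r),$$
and $\dim R-\dim\Lambda=d-r$.

Theorem \ref{main-der} (ii) gives a map $\TT_\cS\to K$ with all the properties in (i),
except possibly surjectivity on $H^1(X,-)$. Together with \eqref{eq:relations} for
$J=(t_1,\dots,t_r)$, it gives injections
$$(J/\fm J)^*\to H^1(X,\TT_\cS)\to H^1(X,K).$$
The outer spaces both have dimension $r$, so both maps are bijective. This completes (i).
It also completes (ii), since the image of the first map consists of obstruction classes.
\end{proof}

\subsection{Special cases and examples}

Call $\cS$ \textbf{locally unobstructed} if every object lifts locally along every small
extension. This means that $0$ is a local obstruction sheaf, or equivalently that
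$\cOb_\cS=0$. In this case there is a distinguished triangle $\cA[1]\to\TT\to\cT$, and we
obtain the description anticipated in \cite[\S1.1]{Os}.

\begin{cor}\label{cor:two-term}
A gd-stack is locally unobstructed if and only if $\TT$ is concentrated in degrees $-1$
and $0$. Its tangent space and the obstruction space $H^1(X,\TT)$ then lie in an exact
sequence
\begin{multline*}
0\to H^1(X,\cA)\to T_\cS\to H^0(X,\cT)\to H^2(X,\cA)\\
\to H^1(X,\TT)\to H^1(X,\cT)\to H^3(X,\cA).
\end{multline*}
\end{cor}

\begin{ex}\label{ex:p3}
A strict improvement. On $X=\mathbb P^3_k$ the Koszul complex gives an exact sequence
$$0\to\cO(-4)\to\cO(-3)^4\to\cO(-2)^6\to\Omega^1\to0.$$
Let $K$ be the sum of $m$ copies of the complex $\cO(-3)^4\to\cO(-2)^6$, placed in degrees
$-1$ and $0$. Its terms have no cohomology, so $R\Gamma(X,K)=0$. Let $\cS$ be any gd-stack
with $\TT_\cS\cong K$; such stacks exist by Theorem \ref{main-sharp}.

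Here $\cA=\cO(-4)^m$ and $\cT=(\Omega^1)^m$ are coherent, and we may take $\cOb=0$. The
second obstruction space of \cite{Os} is $H^1(X,\cT)=k^m$, and $\beta=-m$. Our obstruction
space is zero, and Theorem \ref{main-rep} gives $R=\Lambda$.

This conclusion cannot be read off from the sheaves $\cA$, $\cT$ and $\cOb$. Indeed,
Theorem \ref{main-sharp} applied to $\cA[1]\oplus\cT$ gives a gd-stack with the same three
sheaves for which $\dim R-\dim\Lambda=-m$.
\end{ex}

\begin{ex}
Deformations of schemes. Let $\cS$ be the gd-stack of flat deformations of a $k$-scheme
$X$. Its usual enhancement has tangent complex
$R\mathcal{H}om(L_{X/k},\cO_X)[1]$, and so gives Illusie's obstruction space
$\Ext^2(L_{X/k},\cO_X)$. By Theorem \ref{main-der} (ii) and the proof of Proposition
\ref{prop:universal}, $H^1(X,\TT)$ is the subspace of those classes which, locally on $X$,
are obstruction classes of actual lifting problems.
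\end{ex}

\section{Sheaves of dg Lie algebras}

In this section $\Lambda=k$ and $X$ is a topological space. We prove Theorem
\ref{main-lie} by writing a gd-stack as a quotient and then making the group action linear.
From the preceding sections we use only Lemmas \ref{lem:union}--\ref{lem:charts}.

\subsection{Quotient presentations}

The following construction combines the frame bundle of a vector bundle with Godement's
product over stalks. It works in any characteristic.

\begin{prop}\label{prop:quotient}
Let $\cS$ be a gd-stack on $X$. There are vector spaces $V_x$ for $x\in X$, a set-valued
gd-stack $Q$, and an action on $Q$ of
$$G(U,A)=\prod_{x\in U}\big(1+\End(V_x)\otimes\fm_A\big),$$
such that $\cS(U,A)$ is naturally equivalent to the action groupoid of $G(U,A)$ on $Q(U,A)$.
\end{prop}

\begin{proof}
Fix $x\in X$. The stalk $F=\colim_{U\ni x}\cS_U$ is homogeneous and groupoid-valued. Choose
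a chart $P\to F$. For $\xi\in F(A)$, the functor $P_\xi=h_A\times_FP$ is a formal scheme,
smooth over $h_A$. Hence $P_\xi\cong h_A\times\hA^\Sigma$ by Lemma \ref{lem:smooth}.

Let $\cV(\xi)$ be the $A$-module of functions on $P_\xi$, meaning natural transformations
$P_\xi(B)\to B$. Since $A$ is finite-dimensional, $\cV(\xi)$ is the tensor product over $k$
of $A$ with the space of functions on $\hA^\Sigma$. So $\cV(\xi)$ is free, and its formation
commutes with base change in $A$. Let $V_x$ be its value for $A=k$. The isomorphisms
$\cV(\xi)\to V_x\otimes A$ lifting the identity of $V_x$ form a torsor under
$G_x(A)=1+\End(V_x)\otimes\fm_A$. This defines a map $F\to BG_x$.

The map is faithful. Indeed, the points of $P_\xi(A)$ over $\mathrm{id}_A$ are the pairs
consisting of $p\in P(A)$ and an isomorphism from the image of $p$ to $\xi$. They form a
non-empty set on which $\Aut(\xi)$ acts freely. Functions separate the points of
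$h_A\times\hA^\Sigma$, so $\Aut(\xi)$ acts faithfully on $\cV(\xi)$.

Letting $x$ vary, we get natural maps
$$\cS(U,A)\to\prod_{x\in U}BG_x(A)=BG(U,A).$$
They are faithful, since an automorphism is determined by its germs. The target is a stack
in $U$, being a product of skyscraper stacks. It is homogeneous in $A$, since $G_x$ preserves
fiber products and surjections. The fiber $Q$ of $\cS\to BG$ over the base point is therefore
a gd-stack, and it is set-valued by faithfulness. Finally, a groupoid over the classifying
groupoid of a group is naturally equivalent to the action groupoid of its fiber.
\end{proof}

\subsection{Linear structure}

Assume now that $k$ has characteristic $0$. For a Lie algebra $\fg$, let $\exp\fg$ be the
group functor $A\mapsto\exp(\fg\otimes\fm_A)$. For a dg Lie algebra $(L,\delta)$, the set
$\MC(L\otimes\fm_A)$ consists of the $z\in L^1\otimes\fm_A$ with
$\delta z+\frac12[z,z]=0$. The gauge action of $\exp L^0$ is
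\begin{equation}\label{eq:gauge}
e^u*z=z+\sum_{n\geq0}\frac{(\ad u)^n}{(n+1)!}\big([u,z]-\delta u\big).
\end{equation}
In positive degrees, the dg Lie algebra constructed below is a truncation of Quillen's cobar
construction \cite{Qu}.

\begin{prop}\label{prop:lie}
Suppose that $\exp\fg$ acts on a formal scheme $Q$. There are a dg Lie algebra
$L=L^0\oplus L^1\oplus L^2$ with $L^0=\fg$, and an equivariant isomorphism
$Q(A)\cong\MC(L\otimes\fm_A)$ natural in $A$. Both are functorial in the pair $(\fg,Q)$.
\end{prop}

\begin{proof}
Write $Q=\bigcup_ih_{A_i}$ and put $C=\colim_iA_i^*$. This is a cocommutative coalgebra,
with coproduct $\Delta$ and counit $\varepsilon$, and
\begin{equation}\label{eq:grouplike}
Q(A)=\{y\in C\otimes A:\ \Delta y=y\otimes y,\ \varepsilon y=1\}.
\end{equation}
Every such $y$ is congruent modulo $\fm_A$ to the unique element $y_0\in Q(k)$. For a vector
space $W$, linear maps $C\to W$ correspond bijectively to natural transformations
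$Q(B)\to W\otimes B$, since both are given by $\lim_iW\otimes A_i$.

We first extend the action to $C$. An element $g\in\exp(\fg\otimes\fm_A)$ gives a
transformation, natural in $B$,
$$Q(B)\to Q(A\otimes B)\xrightarrow{g}Q(A\otimes B)\subseteq(C\otimes A)\otimes B.$$
This corresponds to a linear map $C\to C\otimes A$, that is, to an element
$\rho(g)\in\End(C)\otimes A$. The element $\rho(g)$ is natural in $A$. Taking $B=A$ and
applying the multiplication map shows that $gy=\rho(g)y$ for $y\in Q(A)$. By the bijection
above, an $A$-linear map $C\otimes A\to W\otimes A$ is determined by its effect on the sets
$Q(A')$, for all $A\to A'$. It follows that $\rho$ is a homomorphism, that $\rho(g)$ preserves
$\Delta$ and $\varepsilon$, and that $\rho$ is compatible with maps of pairs $(\fg,Q)$.

Define a linear map $\theta:\fg\to\End(C)$ by $\rho(e^{\epsilon v})=1+\epsilon\theta(v)$. Each
$\theta(v)$ is a coderivation with $\varepsilon\theta(v)=0$. Taking commutators over
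$k[s,t]/(s^2,t^2)$ shows that $\theta$ is a Lie algebra homomorphism. We claim that
$\rho(e^u)=e^{\theta(u)}$ for all $u\in\fg\otimes\fm_A$. In characteristic $0$ the map
$$k[t]/(t^{n+1})\to k[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2),
\qquad t\mapsto\textstyle\sum_i\epsilon_i,$$
is injective, and it sends $e^{tv}$ to $\prod_ie^{\epsilon_iv}$. This proves the claim for
$u=v\otimes t$, and hence by naturality for every $u=v\otimes a$. The elements
$e^{v\otimes a}$ generate $\exp(\fg\otimes\fm_A)$, and both sides are homomorphisms in $e^u$,
so the claim follows.

Let $S^2C\subseteq C\otimes C$ be the space of symmetric tensors. It contains $\Delta C$.
Define a graded vector space $M$ by
$$M^0=\fg,\qquad M^1=C,\qquad M^2=S^2C/\Delta C.$$
The bracket $[c,c']=c\otimes c'+c'\otimes c$ on $M^1$ makes $M^1\oplus M^2$ a two-step
nilpotent graded Lie algebra. Since each $\theta(v)$ is a coderivation, its action on $S^2C$
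preserves $\Delta C$. So $\fg$ acts on $M^1\oplus M^2$ by derivations, and we give $M$ the
semidirect product structure. We have $[y_0,y_0]=2\Delta y_0=0$ in $M^2$, so
$\delta=[y_0,-]$ is a differential. Put
$$L=\fg\oplus\ker\varepsilon\oplus M^2.$$
This is a dg Lie subalgebra of $M$, because $\varepsilon\theta(v)=0$.

For $z\in L^1\otimes\fm_A$, set $y=y_0+z$. Then $\varepsilon y=1$, and
$\delta z+\frac12[z,z]=\frac12[y,y]$ is the class of $y\otimes y$ in $M^2\otimes A$. This class
vanishes exactly when $y\otimes y=\Delta w$ for some $w\in C\otimes A$. Applying
$\varepsilon\otimes1$ shows that necessarily $w=y$. By \eqref{eq:grouplike}, the map
$z\mapsto y_0+z$ is therefore a bijection $\MC(L\otimes\fm_A)\to Q(A)$. Finally,
$[u,z]-\delta u=[u,y]$, so \eqref{eq:gauge} gives
$$y_0+e^u*z=e^{\ad u}y=e^{\theta(u)}y=\rho(e^u)y.$$
Thus the bijection is equivariant. Every step of the construction is functorial.
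\end{proof}

\begin{proof}[Proof of Theorem \ref{main-lie}]
Given a gd-stack $\cS$, choose $Q$ and $G$ as in Proposition \ref{prop:quotient}. Then
$G(U,-)=\exp\fg(U)$ for the flasque sheaf of Lie algebras
$\fg(U)=\prod_{x\in U}\End(V_x)$. Proposition \ref{prop:lie} gives a presheaf of three-term dg
Lie algebras, with degree $0$ part $\fg$ and with Maurer--Cartan functor $Q$. Let $L$ be its
sheafification, so that $L^0=\fg$.

For each $A$, the Maurer--Cartan presheaf is an equalizer of two maps of presheaves of sets,
so its formation commutes with sheafification. As $Q(-,A)$ is already a sheaf, we get
$\MC(L(U)\otimes\fm_A)=Q(U,A)$, compatibly with the actions of $G(U,A)$. Therefore
$\Del(L(U)\otimes\fm_A)\simeq\cS(U,A)$, naturally in $U$ and $A$.

Conversely, let $L$ be as in the theorem. For fixed $U$, the Maurer--Cartan functor and the
gauge group preserve fiber products of rings, and the gauge group preserves surjections. So
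the action groupoid is homogeneous. For fixed $A$, the gauge group is a flasque sheaf of
groups, so its torsors on open subsets of $X$ are trivial. The presheaf of action groupoids
therefore agrees with the quotient stack, and in particular it is a stack.
\end{proof}

\appendix
\section{Two lemmas from homotopy theory}

Both statements are standard. The second is a form of the realization lemma for fibrations
over connected bases; compare \cite[Appendix B]{BF}.

\begin{alem}\label{lem:poset}
Let $\cJ$ be a non-empty $\infty$-category. If every functor from a finite poset to $\cJ$ is
null-homotopic on classifying spaces, then $\cJ$ is weakly contractible.
\end{alem}

\begin{proof}
By simplicial approximation, every map from a sphere to $|\cJ|$ is homotopic to the
realization of a map $\operatorname{sd}^m\partial\Delta^n\to\cJ$ with $m\geq1$. The subdivision
$\operatorname{sd}^m\partial\Delta^n$ is the nerve of a finite poset.
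\end{proof}

\begin{alem}\label{lem:fiber}
Let $W_i\to E_i\to Z_i$ be a sifted diagram of fiber sequences, where the $Z_i$ form a diagram
of pointed connected spaces. Then $\colim W_i\to\colim E_i\to\colim Z_i$ is a fiber sequence.
\end{alem}

\begin{proof}
Put $G_i=\Omega Z_i$. The \v{C}ech nerves of $*\to Z_i$ and of its base change $W_i\to E_i$ are
the bar constructions $G_i^\bullet$ and $W_i\times G_i^\bullet$. Their realizations are $Z_i$
and $E_i$, since $Z_i$ is connected. Sifted colimits commute with finite products and with
realizations. Hence $G=\colim G_i$ is a group acting on $W=\colim W_i$, and
$\colim E_i\to\colim Z_i$ is the map from the homotopy quotient of $W$ by $G$ to $BG$. Its
fiber is $W$.
\end{proof}

\end{document}
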